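\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcounter{condition}
\renewcommand{\thecondition}{C\arabic{condition}}
\newenvironment{Condition}{\begin{trivlist}\refstepcounter{condition}\item[\hskip\labelsep\textbf{Condition~\thecondition.}]\itshape}{\end{trivlist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\sgn}{sgn}
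\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Strong Feller Property for Stochastic Delay Equations with Singular Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\begin{center}\textbf{Abstract}\end{center}
We give a short proof of Bachmann's theorem on the well-posedness and the strong Feller property of stochastic delay differential equations with singular drift. Beyond standard tools, it needs only maximal regularity for a linear parabolic equation without drift. It uses no Harnack inequality, no stochastic Gronwall lemma and no earlier result on singular stochastic equations. The proof gives continuity in total variation. It also covers those one-dimensional drifts that the theorem admits but Girsanov's theorem cannot remove.
\end{abstract}

\section{Introduction}
This paper concerns the stochastic delay differential equation
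\begin{equation}\label{eq}
\begin{aligned}
\dd X^x(t)&=B(t,X^x_t)\dd t+b(t,X^x(t))\dd t+\sigma(t,X^x(t))\dd W(t),\\
X^x_0&=x.
\end{aligned}
\end{equation}
Here $W$ is a Brownian motion in $\R^d$, the memory term $B$ grows sublinearly, $\sigma$ is non-degenerate and Lipschitz in space, and $b$ is only $L^q$ in time and $L^p$ in space, where $p,q\in(1,\infty)$ and
\begin{equation}\label{pq}
\frac dp+\frac2q<1.
\end{equation}
Without memory, the well-posedness theory goes back to Zvonkin \cite{Zvonkin} and Veretennikov \cite{Ver}. Krylov and R\"ockner \cite{KR} reached \eqref{pq} for additive noise, and Zhang \cite{Zhang} treated multiplicative noise; see also \cite{Luehe,XXZZ}. Bachmann \cite{B1} added a Lipschitz memory term by means of exponential moment bounds and a stochastic Gronwall lemma.

On the space of path segments, the strong Feller property was derived from Harnack inequalities by Es-Sarhir, von Renesse and Scheutzow \cite{ERS} and by Wang and Yuan \cite{WY}, in both cases for regular drifts. For \eqref{eq} it is Theorem~1.6 of Bachmann \cite{B2}, which is the result reproved here. The original proof follows Maslowski and Seidler \cite{MS} and removes both drifts by a change of measure. It relies on the uniqueness theorems of \cite{Zhang} and \cite{B1}, the log-Harnack inequality of \cite{WY}, a stability estimate for moments, and a convergence theorem for discontinuous functions of random variables. The sequel \cite{B3} takes the same route to the strong Feller property for another class of drifts. We know of no other proof.

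We change the measure for $B$ only, and two observations replace the results just listed. First, It\^o's formula for the distance of two solutions, divided by its running maximum, gives existence, uniqueness and continuous dependence in one estimate. Second, the Girsanov density of $B$ can be approximated by one that ignores the path before a small time $\varepsilon$. The strong Feller property then reduces to comparing two laws on $\R^d$ at time $\varepsilon$.

\begin{Notation}
Fix $r>0$. We write $\Co:=C([-r,0],\R^d)$, with the supremum norm $\norm{\cdot}_\infty$, and $X_t(s):=X(t+s)$ for $s\in[-r,0]$. The bounded Borel functions on $\Co$ form the space $B_b(\Co)$. Matrices carry the Hilbert--Schmidt norm $\abs{\cdot}$. The coefficients $B$, $b$ and $\sigma$ are Borel maps with values in $\R^d$, $\R^d$ and $\R^{d\times d}$.
\end{Notation}

\begin{Notation}
The horizon $T>0$ is arbitrary but fixed. Put $L^q_p(T):=L^q([0,T];L^p(\R^d))$ and
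\[
m:=\min\{d,2\},\qquad L_{(k)}:=L^{q/k}_{p/k}(T)\quad\text{for }k\in\{1,m\}.
\]
The norm of $L_{(k)}$ is $\norm{\cdot}_{(k)}$. Since \eqref{pq} gives $p>d$ and $q>2$, all these exponents exceed $1$.
\end{Notation}

\begin{Notation}
Strong solutions are driven by a fixed Brownian motion $W$ on $(\Omega,\mathcal F,\Prob)$. A weak solution is written $(X^x,\tilde W^x,\Q^x)$. We require no integrability of a solution except that the integrals in \eqref{eq} exist almost surely.
\end{Notation}

The hypotheses are those of \cite{B2}. Each is imposed for every $T>0$, with constants that may depend on $T$.

\begin{Condition}\label{Cb}
The drift $b$ lies in $L^q_p(T)$, where $p,q\in(1,\infty)$ satisfy \eqref{pq}.
\end{Condition}
\begin{Condition}\label{Cs}
For $t\le T$ and $\xi,\xi'\in\R^d$,
\[
C_\sigma^{-1}I\le\sigma\sigma^\top(t,\xi)\le C_\sigma I,\qquad\abs{\sigma(t,\xi)-\sigma(t,\xi')}\le C_\sigma\abs{\xi-\xi'}.
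\]
\end{Condition}
\begin{Condition}\label{CB}
The map $B(t,\cdot)$ is continuous whenever $t<r$. Moreover, $\abs{B(t,x)}\le g_T(\norm x_\infty)$ for $t\le T$ and $x\in\Co$, where $g_T$ is increasing and $g_T(R)/R\to0$ as $R\to\infty$.
\end{Condition}
\begin{Condition}\label{CL}
For $t\le T$ and $x,y\in\Co$, $\abs{B(t,x)-B(t,y)}\le C_B\norm{x-y}_\infty$.
\end{Condition}

We prove Bachmann's theorem in the following form, in which the first limit is uniform in $f$.

\begin{Theorem}\label{main}
Let \eqref{Cb}, \eqref{Cs} and \eqref{CB} hold. For every $x\in\Co$ there is a global weak solution $(X^x,\tilde W^x,\Q^x)$ of \eqref{eq}, and its law is unique. For $t>r$,
\begin{equation}\label{feller}
\lim_{y\to x}\ \sup_{f\in B_b(\Co),\,\abs f\le1}\big|\E_{\Q^y}f(X^y_t)-\E_{\Q^x}f(X^x_t)\big|=0.
\end{equation}
If \eqref{CL} holds too, then \eqref{eq} has a unique strong solution, and for $t>r$ and $f\in B_b(\Co)$,
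\begin{equation}\label{improved}
\lim_{y\to x}\E\abs{f(X^y_t)-f(X^x_t)}=0.
\end{equation}
\end{Theorem}

All pathwise statements come from the next estimate.

\begin{Theorem}\label{stab}
Let \eqref{Cs} and \eqref{CL} hold, let $K>0$, and let $\tau\le T$ be a stopping time. For $i=1,2$, let $X^i$ solve \eqref{eq} on $[0,\tau]$, with initial value $x^i$, with $b^i$ in place of $b$, and with the same Brownian motion. Suppose that
\[
\norm{b^i}_{(1)}\le K,\qquad\abs{B(t,X^i_t)}\le K\1_{\{\abs{X^i(t)}\le K\}}\quad\text{for }t<\tau.
\]
Then, whenever $\ell>\eta>\norm{x^1-x^2}_\infty+\norm{b^1-b^2}_{(1)}$,
\[
\Prob\Big(\sup_{-r\le t\le\tau}\abs{X^1(t)-X^2(t)}>\ell\Big)\le\frac{C}{\log(\ell/\eta)},
\]
where $C$ depends only on $d,p,q,T,C_\sigma,C_B$ and $K$.
\end{Theorem}

\begin{Remark}
Several ingredients are borrowed. The change of variables is Zvonkin's, and we combine it with the maximal function as in \cite{Zhang}. Logarithmic estimates for the distance of two solutions come from Crippa and De Lellis \cite{CDL}; see \cite{CJ} for stochastic equations. Identity \eqref{AY} below is of Az\'ema--Yor type \cite{AY}, and the local time argument for $d=1$ is due to Le Gall \cite{LG}. Uniqueness in law is proved by the usual localization \cite{LS}, as in \cite{B2}. The idea of comparing densities is from \cite{MS}. The last step towards \eqref{improved} is a direct proof of a special case of \cite[Theorem~1.7]{B2}.
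\end{Remark}

\begin{Remark}
Condition \eqref{Cb} admits $d=1$ and $p\le2$, and then a change of measure may be unable to remove $b$. Take $\sigma=1$, $b(\xi)=\abs\xi^{-1/2}\1_{\{0<\abs\xi\le1\}}$ and $(p,q)=(3/2,7)$. Brownian local time is continuous and positive at the origin, so $\int_0^Tb(W(t))^2\dd t=\infty$ almost surely. The density used in \cite{B2} is therefore undefined in this example. The proof below covers the whole range \eqref{pq}.
\end{Remark}

\section{It\^o Processes with Singular Drift}
Condition \eqref{Cs} is assumed throughout. The results we quote are stated in the appendix.

\subsection{Preliminaries}
Put $A:=\frac12\sigma\sigma^\top$ and $Lu:=\tr(A\nabla^2u)$. For large $\lambda$, let $u=G_\lambda f$ be the solution, given by Theorem~\ref{PDE}, of
\begin{equation}\label{pde}
\partial_tu+Lu-\lambda u+f=0,\qquad u(T,\cdot)=0.
\end{equation}
On $\R^d$-valued functions, $G_\lambda$ acts coordinatewise.

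\begin{Lemma}\label{res}
There are numbers $\delta(\lambda)$, tending to $0$ as $\lambda\to\infty$, with the following property. If $f\in L_{(1)}$ and $u=G_\lambda f$, then $u$ and $\nabla u$ are continuous, and
\begin{align*}
\norm u_\infty+\norm{\nabla u}_\infty&\le\delta(\lambda)\norm f_{(1)},\\
\norm u_\infty+\norm{\nabla u}_{(1)}&\le\delta(\lambda)\norm f_{(2)}\qquad\text{if }d\ge2\text{ and }f\in L_{(2)}.
\end{align*}
\end{Lemma}
\begin{proof}
Let $F:=f+Lu-\Delta u$. Theorem~\ref{PDE} gives $\norm F_{(k)}\le C\norm f_{(k)}$ uniformly in $\lambda$, and \eqref{pde} gives
\[
u(t)=\int_0^{T-t}e^{-\lambda s}e^{s\Delta}F(t+s)\dd s.
\]
For $p_1\le p_2$, the operator $\nabla^je^{s\Delta}\colon L^{p_1}\to L^{p_2}$ has norm at most $Cs^{-\frac j2-\frac d2(\frac1{p_1}-\frac1{p_2})}$. Young's inequality in time yields both bounds with
\[
\delta(\lambda)=C\norm{e^{-\lambda s}s^{-\frac12-\frac d{2p}}}_{L^{q/(q-1)}(0,T)}+C\norm{e^{-\lambda s}s^{-\frac dp}}_{L^{q/(q-2)}(0,T)}.
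\]
These norms are finite by \eqref{pq}, and they tend to $0$ by dominated convergence. Finally, $u$ and $\nabla u$ are continuous as convolutions of $F$ with kernels in the dual of $L_{(1)}$.
\end{proof}

Given $K$, we always choose $\lambda$ with $K\delta(\lambda)\le\frac14$. If $\norm h_{(1)}\le K$, then Lemma~\ref{res} and H\"older's inequality give
\begin{equation}\label{contr}
\big\lVert\,\abs h\,\abs{\nabla G_\lambda f}\,\big\rVert_{(k)}\le\tfrac14\norm f_{(k)},\qquad f\in L_{(1)}\cap L_{(k)},\quad k\in\{1,m\}.
\end{equation}

\subsection{It\^o's Formula and Krylov's Estimate}
Let $\tau\le T$ be a stopping time, and let $X$ satisfy
\[
\dd X(t)=\beta(t)\dd t+\sigma(t,X(t))\dd W(t)\quad\text{on }[0,\tau],
\]
where $\beta$ is progressive and $\int_0^\tau\abs\beta\dd t<\infty$ almost surely. In differentials, functions are evaluated at $(t,X(t))$.

\begin{Lemma}\label{ito}
\begin{enumerate}
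\item If $f\in L_{(1)}$ and $u=G_\lambda f$, then $\int_0^\tau\abs{f(t,X(t))}\dd t<\infty$ almost surely, and
\begin{equation}\label{itof}
\dd u(t,X(t))=(\lambda u-f+\nabla u\,\beta)\dd t+\nabla u\,\sigma\dd W\quad\text{on }[0,\tau].
\end{equation}
\item If $\abs{\beta(t)}\le h(t,X(t))$ for $t<\tau$, where $\norm h_{(1)}\le K$, then
\begin{equation}\label{krylov}
\E\int_0^\tau\abs{f(t,X(t))}\dd t\le C\norm f_{(k)},\qquad f\in L_{(k)},\quad k\in\{1,m\},
\end{equation}
with $C=C(d,p,q,T,C_\sigma,K)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By stopping, and by monotone convergence in part 2, we may assume that $\int_0^\tau\abs\beta\dd t$ is bounded. Write $\mu(f):=\E\int_0^\tau f(t,X(t))\dd t$.

1. First let $f$ be continuous with compact support. Let $u_n$ and $f_n$ be the spatial convolutions of $u$ and $f$ with a standard mollifier $\rho_n$ of width $1/n$. Then $\partial_tu_n+Lu_n=\lambda u_n-f_n+e_n$, where
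\[
e_n(t,\xi)=\int\tr\big[(A(t,\xi)-A(t,\xi'))\nabla^2u(t,\xi')\big]\rho_n(\xi-\xi')\dd\xi'.
\]
Since $A$ is Lipschitz in space, H\"older's inequality gives $\abs{e_n(t,\xi)}\le Cn^{d/p-1}\norm{\nabla^2u(t)}_{L^p}$. As $p>d$, it follows that $\int_0^T\norm{e_n(t)}_\infty\dd t\to0$. The functions $u_n$, $\nabla u_n$ and $f_n$ converge pointwise and boundedly. Hence the classical It\^o formula for $u_n$, which is smooth in space and absolutely continuous in time, gives \eqref{itof} in the limit. Taking expectations,
\begin{equation}\label{basic}
\abs{\mu(f)}\le(2+\lambda T)\norm u_\infty+\E\int_0^\tau\abs{\nabla u(t,X(t))}\,\abs{\beta(t)}\dd t.
\end{equation}
By Lemma~\ref{res}, the right side is at most a constant times $\norm f_{(1)}$. So the measure $\mu$ has a density in the dual of $L_{(1)}$. Every term of \eqref{itof} and \eqref{basic} is therefore continuous in $f\in L_{(1)}$, and both formulas extend to this space by density.

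2. By monotone convergence, we may take $f$ bounded with compact support. Set $f_0:=\abs f$ and $f_{j+1}:=h\abs{\nabla G_\lambda f_j}$. By \eqref{contr}, $\norm{f_j}_{(k)}\le4^{-j}\norm f_{(k)}$ for $k\in\{1,m\}$. In particular, $\mu(f_j)\to0$. By \eqref{basic} and Lemma~\ref{res},
\[
\mu(f_j)\le C\norm{f_j}_{(k)}+\mu(f_{j+1}).
\]
Summing over $j$ gives \eqref{krylov}.
\end{proof}

\begin{Corollary}\label{zvon}
Let $\norm b_{(1)}\le K$ and $f\in L_{(1)}$. There is a function $u=G^b_\lambda f$, independent of $X$, such that $u(T,\cdot)=0$, $\norm u_\infty+\norm{\nabla u}_\infty\le2\delta(\lambda)\norm f_{(1)}$, $\norm{\nabla^2u}_{(1)}\le C\norm f_{(1)}$, and
\begin{equation}\label{itob}
\dd u(t,X(t))=\big(\lambda u-f+\nabla u\,(\beta-b)\big)\dd t+\nabla u\,\sigma\dd W.
\end{equation}
For $f=b$ one has $\norm u_\infty+\norm{\nabla u}_\infty\le\frac12$ and, with $J:=I+\nabla u$,
\begin{equation}\label{zv}
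\dd\big[X(t)+u(t,X(t))\big]=\big(\lambda u+J(\beta-b)\big)\dd t+J\sigma\dd W.
\end{equation}
\end{Corollary}
\begin{proof}
By \eqref{contr}, a Neumann series solves $\tilde f=f+(\nabla G_\lambda\tilde f)\,b$, with $\norm{\tilde f}_{(1)}\le2\norm f_{(1)}$. Take $u:=G_\lambda\tilde f$ and apply \eqref{itof}.
\end{proof}

\section{Application to the Delay Equation}
\subsection{Outline of the Method}
Our reference process is the solution of the equation without memory,
\begin{equation}\label{M}
\dd M^x(t)=b(t,M^x(t))\dd t+\sigma(t,M^x(t))\dd W(t),\qquad M^x_0=x.
\end{equation}
We prove Theorem~\ref{stab} first and use it to construct $M^x$. A change of measure then adds the drift $B$. Finally, we make the density forget an initial time interval and apply the Markov property of $M^x$.

\subsection{Stability}
\begin{proof}[Proof of Theorem~\ref{stab}]
Let $u:=G^{b^1}_\lambda b^1$ and $J:=I+\nabla u$. On $[0,\tau]$ define
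\begin{align*}
Z(t)&:=X^1(t)+u(t,X^1(t))-X^2(t)-u(t,X^2(t)),\\
S(t)&:=\max\Big\{2\eta,\ \sup_{0\le s\le t}\abs{Z(s)}\Big\},\\
\gamma(t)&:=1+\mathcal M\abs{\nabla^2u}(t,X^1(t))+\mathcal M\abs{\nabla^2u}(t,X^2(t)),\\
\kappa(t)&:=\eta^{-1}\abs{b^1-b^2}(t,X^2(t)),
\end{align*}
where $\mathcal M$ is the spatial maximal operator. Since $\norm{\nabla u}_\infty\le\frac12$,
\[
\abs{X^1(t)-X^2(t)}\le2\abs{Z(t)},\qquad\norm{X^1_t-X^2_t}_\infty\le2S(t),\qquad S(0)=2\eta.
\]
The drift of $X^i$ is dominated by $\abs{b^i}+K\1_{\{\abs\xi\le K\}}$, so \eqref{krylov} applies to both processes. Together with Lemma~\ref{HL}, it gives
\begin{equation}\label{gam}
\E\int_0^\tau(\gamma^m+\kappa)\dd t\le C.
\end{equation}

Apply \eqref{zv} to both processes. This gives $\dd Z=\theta\dd t+\Sigma\dd W$, where, omitting the time variable,
\begin{align*}
\theta&=\lambda\big(u(X^1)-u(X^2)\big)+J(X^1)B(X^1_t)-J(X^2)B(X^2_t)+J(X^2)(b^1-b^2)(X^2),\\
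\Sigma&=(J\sigma)(X^1)-(J\sigma)(X^2).
\end{align*}
By Lemma~\ref{HL}, $\abs{J(X^1)-J(X^2)}\le C\gamma\abs Z$ for almost every $t$. Hence
\[
\abs\theta\le C(\gamma+\kappa)S,\qquad\abs\Sigma\le C\min\{1,\gamma\abs Z\}.
\]
It follows that, for some continuous local martingale $N$,
\begin{equation}\label{dZ}
\dd\abs Z^m\le C(\gamma^m+\kappa)S^m\dd t+\dd N.
\end{equation}
For $m=2$ this is It\^o's formula. For $m=1$ it is Tanaka's formula, because the local times $\Lambda^z$ of $Z$ satisfy $\Lambda^0=0$. Indeed, $\Lambda^z$ is right-continuous in $z$, and the occupation formula gives
\[
\int_0^\infty\frac{\Lambda^z(\tau)}z\dd z=\int_0^\tau\1_{\{Z>0\}}\frac{\Sigma^2}Z\dd t\le C\int_0^\tau\gamma\dd t<\infty.
\]

The continuous process $S$ increases only when $\abs Z=S$. The product rule therefore reads
\begin{equation}\label{AY}
\dd\frac{\abs Z^m}{S^m}=\frac{\dd\abs Z^m}{S^m}-m\dd\log S.
\end{equation}
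Since $0\le\abs Z/S\le1$, formulas \eqref{dZ} and \eqref{AY} yield
\[
m\log\frac{S(t)}{2\eta}\le1+C\int_0^t(\gamma^m+\kappa)\dd s+\int_0^tS^{-m}\dd N.
\]
Localize the last integral and take expectations. By \eqref{gam} and monotone convergence, $\E\log(2S(\tau)/\eta)\le C$. The logarithm is nonnegative, so Markov's inequality finishes the proof.
\end{proof}

\subsection{Existence and Uniqueness}
From now on \eqref{Cb}, \eqref{Cs} and \eqref{CB} are in force. We write $\abs X^*:=\sup_{-r\le t\le T}\abs{X(t)}$.

\begin{Lemma}\label{ref}
Equation \eqref{M} has a strong solution $M^x$, and any solution up to a stopping time coincides with it up to that time. Moreover, $\abs{M^y-M^x}^*\to0$ in probability as $y\to x$, and
\begin{equation}\label{expm}
\sup_{\norm x_\infty\le R}\E\exp\big(c\,g_T(R+\abs{M^x}^*)^2\big)<\infty\qquad\text{for all }c,R>0.
\end{equation}
\end{Lemma}
\begin{proof}
Uniqueness and continuity follow from Theorem~\ref{stab} with $B=0$.

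For existence, choose smooth, compactly supported $b_n$ with $b_n\to b$ in $L_{(1)}$. Let $M^n$ solve \eqref{M} with the Lipschitz drift $b_n$. By Theorem~\ref{stab}, the $M^n$ converge uniformly on $[-r,T]$, in probability, to some process $M$. Estimate \eqref{krylov} with $k=1$ holds for all $M^n$ with one constant. It passes to $M$, first for continuous $f$ with compact support and then, by duality, for all $f$. Inserting $b_j$ and letting $n\to\infty$ gives
\[
\limsup_{n\to\infty}\E\int_0^T\abs{b_n(t,M^n(t))-b(t,M(t))}\dd t\le2C\norm{b-b_j}_{(1)}\qquad\text{for every }j.
\]
Thus $M$ solves \eqref{M}. By uniqueness, the solutions for different $T$ are consistent.

Finally, \eqref{zv} with $\beta=b$ shows that $M^x(t)-x(0)$ differs by at most a constant from $\int_0^tJ\sigma\dd W$. The integrand is bounded, so $\abs{M^x}^*$ has Gaussian tails, uniformly for $\norm x_\infty\le R$. As $g_T$ is sublinear, \eqref{expm} follows.
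\end{proof}

For a progressive process $a$, put $\mathcal E(a):=\exp\big(\int_0^Ta^\top\dd W-\frac12\int_0^T\abs a^2\dd t\big)$. Then $\E\,\mathcal E(a)\le1$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{L2}
\E\,\mathcal E(a)^2=\E\Big[\mathcal E(4a)^{1/2}e^{3\int_0^T\abs a^2\dd t}\Big]\le\Big(\E\,e^{6\int_0^T\abs a^2\dd t}\Big)^{1/2}.
\end{equation}
Define
\[
a^x(t):=\sigma(t,M^x(t))^{-1}B(t,M^x_t),\qquad D^x:=\mathcal E(a^x).
\]
By \eqref{expm}, Novikov's condition holds, and $D^x$ is bounded in $L^2$ for $x$ in bounded sets.

\begin{Theorem}\label{weak}
Equation \eqref{eq} has a global weak solution. Every weak solution satisfies
\begin{equation}\label{law}
\Q^x(X^x\in H)=\E\big[D^x\1_H(M^x)\big]\qquad\text{for all Borel sets }H\subset C([-r,T],\R^d).
\end{equation}
\end{Theorem}
\begin{proof}
By Girsanov's theorem, $(M^x,W-\int_0^\cdot a^x\dd t)$ is a weak solution on $[0,T]$ under $D^x\Prob$. The laws of these pairs are consistent in $T$. Their extension to paths on the half-line is a global weak solution.

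Conversely, let $(X,\tilde W,\Q)$ be a weak solution with initial value $x$, and let $n>\norm x_\infty$. Set $\tau:=\inf\{t\ge0:\abs{X(t)}\ge n\}\wedge T$. The process $a(t):=\1_{\{t<\tau\}}\sigma(t,X(t))^{-1}B(t,X_t)$ is bounded. So $W':=\tilde W+\int_0^\cdot a\dd t$ is a Brownian motion on $[0,T]$ under an equivalent measure $\Q'$, and
\[
\frac{\mathrm d\Q}{\mathrm d\Q'}=\exp\Big(\int_0^Ta^\top\dd W'-\frac12\int_0^T\abs a^2\dd t\Big).
\]
Up to time $\tau$, the process $X$ solves \eqref{M} driven by $W'$. By Lemma~\ref{ref}, it equals the strong solution up to that time. This proves \eqref{law} with $H$ replaced by $H\cap\{\abs\cdot^*<n\}$. Now let $n\to\infty$.
\end{proof}

\subsection{Strong Feller Property}
\begin{Lemma}\label{tv}
Fix $x\in\Co$. For $y\ne x$ near $x$ there is a time $\varepsilon=\varepsilon(y)\in(0,\norm{x-y}_\infty^{1/2})$ such that the total variation distance between the laws of $M^y(\varepsilon)$ and $M^x(\varepsilon)$ tends to $0$ as $y\to x$.
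\end{Lemma}
\begin{proof}
Let $z\in\{x,y\}$. By \eqref{krylov}, there is a jointly measurable $\pi^z$ such that $\pi^z(s,\cdot)$ is the density of $M^z(s)$ for almost every $s$. Let $U$ be the unit ball around $x(0)$, and put $f:=\1_U\sgn(\pi^y-\pi^x)$ and $w:=G^b_\lambda f$. Formula \eqref{itob} gives $w(0,z(0))=\E\int_0^Te^{-\lambda s}f(s,M^z(s))\dd s$. Since $\norm{\nabla w}_\infty$ is bounded independently of $y$,
\[
\int_0^Te^{-\lambda s}\int_U\abs{\pi^y-\pi^x}(s,\xi)\dd\xi\dd s=w(0,y(0))-w(0,x(0))\le C\norm{x-y}_\infty.
\]
So there is an $\varepsilon\in(0,\norm{x-y}_\infty^{1/2})$ at which both densities exist and the inner integral is at most $C\norm{x-y}_\infty^{1/2}$. The mass outside $U$ tends to $0$, because $M^y(\varepsilon)$ and $M^x(\varepsilon)$ converge to $x(0)$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Weak existence and uniqueness in law are contained in Theorem~\ref{weak}. Fix $x\in\Co$ and $T>r$. We prove the two limits at $t=T$.

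\emph{Proof of \eqref{feller}.} Take $\varepsilon=\varepsilon(y)$ from Lemma~\ref{tv}, with $y$ so close to $x$ that $\varepsilon<T-r$. For $z\in\{x,y\}$ define
\begin{align*}
\tilde M^z(s)&:=M^z(s\vee\varepsilon)+x(s\wedge0)-x(0),\qquad s\in[-r,T],\\
\tilde a^z(s)&:=\1_{\{s>\varepsilon\}}\,\sigma(s,M^z(s))^{-1}B(s,\tilde M^z_s),\qquad\tilde D^z:=\mathcal E(\tilde a^z).
\end{align*}
Thus $\tilde M^z$ agrees with $M^z$ from time $\varepsilon$ on. Before that time, it is rebuilt from $M^z(\varepsilon)$ and the fixed segment $x$.

We claim that $\E\abs{D^z-\tilde D^z}\to0$ as $y\to x$. By Lemma~\ref{ref}, both $M^z$ and $\tilde M^z$ tend to $M^x$ uniformly, in probability. For fixed $s\in(0,r)$, the continuity of $B(s,\cdot)$ gives $a^z(s)-\tilde a^z(s)\to0$ in probability. For fixed $s>r$, we have $a^z(s)=\tilde a^z(s)$ as soon as $\varepsilon<s-r$. Both integrands are bounded by $Cg_T(2\norm x_\infty+\abs{M^z}^*)$. Hence \eqref{expm} gives
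\[
\E\int_0^T\abs{a^z-\tilde a^z}^2\dd s\to0,
\]
and so $\log D^z-\log\tilde D^z\to0$ in probability. By \eqref{expm} and \eqref{L2}, $D^z$ and $\tilde D^z$ are bounded in $L^2$. The claim now follows from the Cauchy--Schwarz inequality and
\[
\abs{D^z-\tilde D^z}\le(D^z+\tilde D^z)\min\{1,\abs{\log D^z-\log\tilde D^z}\}.
\]

Let $f\in B_b(\Co)$ with $\abs f\le1$. The variable $\tilde D^zf(M^z_T)$ is built from $M^z$ and the increments of $W$ on $[\varepsilon,T]$ alone, by a rule that is the same for $z=x$ and $z=y$. Lemma~\ref{ref} also applies to \eqref{M} started at time $\varepsilon$. By Theorem~\ref{YW}, the path $M^z|_{[\varepsilon,T]}$ is therefore a fixed Borel function of $M^z(\varepsilon)$ and those increments. Conditioning on $M^z(\varepsilon)$ gives
\[
\E\big[\tilde D^zf(M^z_T)\big]=\E\,v(M^z(\varepsilon)),\qquad z\in\{x,y\},
\]
where $v(\xi)$ is the same expectation for the solution that starts from $\xi$ at time $\varepsilon$. A stochastic exponential has mean at most $1$, so $\abs v\le1$. With \eqref{law}, we obtain
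\[
\big|\E_{\Q^y}f(X^y_T)-\E_{\Q^x}f(X^x_T)\big|\le\E\abs{D^y-\tilde D^y}+\norm{\pi^y(\varepsilon)-\pi^x(\varepsilon)}_{L^1}+\E\abs{D^x-\tilde D^x}.
\]
The right side does not depend on $f$. It tends to $0$ by the claim and Lemma~\ref{tv}.

\emph{Proof of \eqref{improved}.} Assume \eqref{CL}. Theorem~\ref{stab} applies to any two solutions with the same noise, stopped when one of them leaves the ball of radius $n$. This gives pathwise uniqueness, and Theorem~\ref{YW} then provides a strong solution. By \eqref{law},
\[
\Prob(\abs{X^y}^*\ge n)\le\norm{D^y}_{L^2}\,\Prob(\abs{M^y}^*\ge n)^{1/2}\to0\qquad(n\to\infty),
\]
uniformly for $y$ near $x$. So Theorem~\ref{stab} also shows that $X^y_T\to X^x_T$ in probability.

Given $f\in B_b(\Co)$ and $\alpha>0$, choose a bounded continuous $\varphi$ with $\E\abs{f-\varphi}(X^x_T)<\alpha$. Then
\[
\E\abs{f(X^y_T)-f(X^x_T)}\le\E\abs{f-\varphi}(X^y_T)+\E\abs{\varphi(X^y_T)-\varphi(X^x_T)}+\alpha.
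\]
As $y\to x$, the second term tends to $0$. By \eqref{feller}, the first tends to $\E\abs{f-\varphi}(X^x_T)<\alpha$. Since $\alpha$ is arbitrary, \eqref{improved} follows.
\end{proof}

\appendix
\section{Appendix}
Apart from textbook material, the proof uses the following three published results.

\begin{Theorem}[Maximal regularity]\label{PDE}
Let \eqref{Cs} hold and let $p',q'\in(1,\infty)$. There are $\lambda_0$ and $C$, depending only on $d,p',q',T$ and $C_\sigma$, with the following property. For $\lambda\ge\lambda_0$ and $f\in L^{q'}_{p'}(T)$, equation \eqref{pde} has exactly one solution $u$ in $W^{1,q'}([0,T];L^{p'})\cap L^{q'}([0,T];W^{2,p'})$, and
\[
\norm{\partial_tu}_{L^{q'}_{p'}(T)}+\norm u_{L^{q'}([0,T];W^{2,p'})}\le C\norm f_{L^{q'}_{p'}(T)}.
\]
If $f$ belongs to two such spaces, the two solutions agree.
\end{Theorem}
\begin{proof}
See \cite[Theorem~1.2 and Section~5]{GV}, and also \cite{DK} and \cite[Section~3]{XXZZ}. For the last assertion, note that the estimate is uniform over the operators $\vartheta L+(1-\vartheta)\Delta$ with $0\le\vartheta\le1$. The method of continuity can therefore be run in the intersection of the two spaces.
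\end{proof}

\begin{Lemma}[Maximal function]\label{HL}
Let $1<p<\infty$, and let $\mathcal M$ be the Hardy--Littlewood maximal operator on $\R^d$. Then $\mathcal M$ is bounded on $L^p(\R^d)$, and every continuous $\phi\in W^{1,p}(\R^d)$ satisfies
\[
\abs{\phi(\xi)-\phi(\xi')}\le C_d\abs{\xi-\xi'}\big(\mathcal M\abs{\nabla\phi}(\xi)+\mathcal M\abs{\nabla\phi}(\xi')\big),\qquad\xi\ne\xi'.
\]
\end{Lemma}
\begin{proof}
See \cite{Stein} and \cite{Haj}. The pointwise inequality holds at Lebesgue points of $\phi$, which here are all points.
\end{proof}

\begin{Theorem}[Yamada--Watanabe, Kallenberg]\label{YW}
Consider a Brownian stochastic equation whose coefficients are progressive functionals of the path. If weak existence and pathwise uniqueness hold for a starting point, then there is a strong solution from that point. If they hold for all starting points, then there is a Borel map $F$ such that every solution $(X,W)$, whatever its initial law, satisfies $X=F(X(0),W)$ almost surely.
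\end{Theorem}
\begin{proof}
See \cite{YW} and \cite{Kal}.
\end{proof}

\end{document}
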